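\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\dM}{\mathrm d}
\newcommand{\hb}{\mathsf b}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\LWX}{\mathrm{CLWX}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
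\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Classification of weak Dirac structures of $\LWX$ 2-algebroids, Maurer-Cartan elements and coadjoint cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext{Keywords: $\LWX$ 2-algebroid, weak Dirac structure, Maurer-Cartan element, split Lie 2-bialgebroid, Lie algebra cohomology}
\footnotetext{MSC: 53D17, 17B56, 17B62.}

\begin{abstract}
In this paper, we classify the weak Dirac structures of an arbitrary $\LWX$ 2-algebroid. Liu and Sheng proved that a Maurer-Cartan element of a split Lie 2-bialgebroid produces a weak Dirac structure of the double. We remove the bialgebroid hypothesis and replace the implication by an equivalence. Weak Dirac structures are the solutions of an inhomogeneous Maurer-Cartan equation, whose right-hand side comes from a tensor supported where the anchor vanishes. Hence they correspond one-to-one to Maurer-Cartan elements, up to a change of splitting, whenever the anchor is nonzero on a dense set. In rank at most three, the underlying subbundle always comes from a Maurer-Cartan element. For bialgebroids with zero anchor, we show that the failure of this converse is governed by the kernel of a natural map $H^4(\g)\to H^3(\g,\g^*)$. The converse is false in general: we give a counterexample of rank four over the real line, and one which is a finite-dimensional Lie 2-bialgebra.
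\end{abstract}

\tableofcontents

\section{Introduction}

Dirac structures go back to Courant \cite{Cou}. Liu, Weinstein and Xu studied them in the double of a Lie bialgebroid $(A,A^*)$, and proved that the graph of $H\in\Gamma(\wedge^2A)$ is a Dirac structure if and only if $\dM_*H+\frac12[H,H]=0$ \cite[Section 6]{LWX}. One direction of this theorem constructs Dirac structures. The other says that every Dirac structure transversal to $A$ has been found.

One degree higher, Courant algebroids are replaced by the $\LWX$ 2-algebroids of Liu and Sheng \cite{LS19}, which are closely related to the degree 3 QP-manifolds studied in \cite{IU}. In \cite{LS20}, Liu and Sheng defined a weak Dirac structure to be a maximal isotropic subbundle which is closed under the operations up to a specified homotopy $F$. Their main theorem \cite[Section 6.2]{LS20} concerns a split Lie 2-bialgebroid $(\cA,\cA^*[3])$ and sections $H\in\Gamma(A_{-1}\odot A_{-2})$, $K\in\Gamma(\wedge^3A_{-2})$. It states that if
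\begin{equation}\label{eq:LS}
-\delta_*(H+K)+\tfrac12[H+K,H+K]_S+\tfrac16[H+K,H+K,H+K]_S=0,
\end{equation}
then the graph of $H$, with the homotopy $F=-K^\flat$, is a weak Dirac structure of the double. The converse is not addressed there.

Maurer-Cartan equations such as \eqref{eq:LS} are well understood in graded symplectic geometry. Following the twisting construction of Roytenberg \cite{Roy} and the derived brackets of Voronov \cite{Vor}, Ikeda and Xu \cite{IX} studied their solutions on QP-manifolds of any degree. Cueca \cite{Cue} showed that a Lagrangian submanifold of $T^*[3]E[1]$ amounts to a subbundle of $E$ with a 3-form on it. Cueca and Schnitzer \cite{CS} proved that Maurer-Cartan elements control the deformations of Lagrangian $Q$-submanifolds. These are the results closest to ours. They deal with Lagrangian submanifolds, for which the tensor $\la F(x,y),z\ra$ is totally skew-symmetric from the start. The definition of a weak Dirac structure imposes no such symmetry, so they do not decide whether the converse holds.

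The first aim of this paper is to find all weak Dirac structures of every $\LWX$ 2-algebroid. The second aim is to decide whether each of them comes from a Maurer-Cartan element. The answer to this question turns out to depend on the anchor.

In Section \ref{sec:pre}, we collect the definitions. In Section \ref{sec:tw}, we recall twisting by a 3-form and the Maurer-Cartan curvature $\MC(H+K)$ of an arbitrary isotropic decomposition. For a double, this curvature is the left-hand side of \eqref{eq:LS}.

In Section \ref{sec:main}, we split the homotopy of a weak Dirac structure into a 3-form $K$ and a remainder $N$, which we call the defect. We show that the defect vanishes wherever the anchor does not, and that weak Dirac structures are classified by an equation of the form
\[
\MC(H+K)=\dM_KN+q(N)
\]
(Theorem \ref{thm:main}). No integrability is required of the decomposition. The theorem of Liu and Sheng is the sufficiency part for a double with $N=0$. If the anchor is nonzero on a dense set, we obtain a bijection between Maurer-Cartan elements and equivalence classes of weak Dirac structures transversal to $\cA$. If $A_{-2}$ has rank at most 3, then for any anchor the graph of $H$ carries a weak Dirac structure if and only if some $H+K$ is a Maurer-Cartan element (Theorem \ref{thm:conv}).

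In Section \ref{sec:obs}, we treat split Lie 2-bialgebroids with zero anchor. We attach to $H$ a Lie algebra $\g$ and a class in $H^4(\g)$. This class vanishes exactly when $H$ extends to a Maurer-Cartan element. Its image in $H^3(\g,\g^*)$ vanishes exactly when the graph of $H$ carries a weak Dirac structure (Theorem \ref{thm:obs}). We then disprove the unrestricted converse in two ways. Theorem \ref{thm:rank4} shows that the rank bound 3 is optimal, and Theorem \ref{thm:point} shows that the converse fails even over a point. The latter rests on a nilpotent Lie algebra for which $H^4(\g)\to H^3(\g,\g^*)$ is not injective, constructed in the Appendix. In one degree lower, the kernel of $H^3(\g)\to H^2(\g,\g^*)$ is the image of the Koszul map by Pirashvili's exact sequence \cite{Pir}, and Cornulier \cite{Cor} found a nilpotent Lie algebra for which it is nonzero. We do not determine the smallest dimension of a counterexample over a point.

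\section{Leibniz 2-algebras and weak Dirac structures}\label{sec:pre}

We use the conventions of \cite{LS20}. The symbol $\cyc$ always denotes the sum over the cyclic permutations of $x,y,z$.

\begin{defi}
A {\bf Leibniz 2-algebra} is a complex $l_1:V_{-2}\to V_{-1}$ with bilinear maps $l_2:V_i\times V_j\to V_{i+j+1}$ for $i+j\ge-3$, written $l_2(u,v)=u\cdot v$, and a trilinear map $l_3:V_{-1}^3\to V_{-2}$. For $x,y,z,w\in V_{-1}$ and $m,n\in V_{-2}$, they are subject to
\begin{gather}
l_1(x\cdot m)=x\cdot l_1m,\qquad l_1(m\cdot x)=-l_1m\cdot x,\qquad l_1m\cdot n=-m\cdot l_1n,\label{eq:L1}\\
l_1l_3(x,y,z)=x\cdot(y\cdot z)-(x\cdot y)\cdot z-y\cdot(x\cdot z),\label{eq:L2}\\
l_3(x,y,l_1m)=x\cdot(y\cdot m)-(x\cdot y)\cdot m-y\cdot(x\cdot m),\notag\\
-l_3(x,l_1m,y)=x\cdot(m\cdot y)-(x\cdot m)\cdot y-m\cdot(x\cdot y),\notag\\
-l_3(l_1m,x,y)=m\cdot(x\cdot y)+(m\cdot x)\cdot y-x\cdot(m\cdot y),\notag
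\end{gather}
and
\begin{align}
0={}&x\cdot l_3(y,z,w)-y\cdot l_3(x,z,w)+z\cdot l_3(x,y,w)-l_3(x,y,z)\cdot w\notag\\
&-l_3(x\cdot y,z,w)-l_3(y,x\cdot z,w)-l_3(y,z,x\cdot w)\label{eq:L3}\\
&+l_3(x,y\cdot z,w)+l_3(x,z,y\cdot w)-l_3(x,y,z\cdot w).\notag
\end{align}
It is a {\bf Lie 2-algebra} if $x\cdot y=-y\cdot x$, $x\cdot m=m\cdot x$ and $l_3$ is totally skew-symmetric.
\end{defi}

Only morphisms whose linear part is an inclusion will occur. Let $\cV'$ be a Leibniz 2-algebra with operations $\partial,\diamond,\Omega$. Let $\cV$ be a subcomplex with operations $l_1=\partial,l_2,l_3$, and let $F:V_{-1}\times V_{-1}\to V'_{-2}$ be bilinear. The inclusion together with $F$ is a {\bf morphism} if
\begin{equation}\label{eq:mor}
\left\{\begin{aligned}
l_2(x,y)&=x\diamond y+\partial F(x,y),\\
l_2(x,m)&=x\diamond m+F(x,\partial m),\qquad l_2(m,x)=m\diamond x-F(\partial m,x),\\
l_3(x,y,z)&=\Omega(x,y,z)+x\diamond F(y,z)-y\diamond F(x,z)+F(x,y)\diamond z\\
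&\quad-F(l_2(x,y),z)+F(x,l_2(y,z))-F(y,l_2(x,z)).
\end{aligned}\right.
\end{equation}
The next lemma is the usual transport of structure.

\begin{lem}\label{lem:transport}
Let $\cV$ be a subcomplex of a Leibniz 2-algebra $\cV'$, and let $F$ be as above. If the operations defined by \eqref{eq:mor} take values in $\cV$, then they make $\cV$ a Leibniz 2-algebra.
\end{lem}
\begin{proof}
Leibniz 2-algebras are 2-term $Lod_\infty$-algebras \cite{SL}. By \cite{AP}, the operations on $\cV$ and $\cV'$ are encoded by coderivations $Q$ and $Q'$ of the cofree Zinbiel coalgebras, and the axioms say that the coderivation has square zero. The inclusion and $F$ define a coalgebra map $\Psi$, and \eqref{eq:mor} says that $\Psi Q=Q'\Psi$. The map $\Psi$ is injective because its linear part is. Hence $\Psi Q^2=Q'^2\Psi=0$ gives $Q^2=0$.
\end{proof}

A {\bf split Lie 2-algebroid} is a graded vector bundle $A_{-2}\oplus A_{-1}$ over a manifold $M$, with a bundle map $a:A_{-1}\to TM$ and a Lie 2-algebra structure on its sections. The maps $l_1$ and $l_3$ are required to be $C^\infty(M)$-linear, and $l_2$ to satisfy the Leibniz rule with respect to $a$.

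\begin{defi}[\cite{LS19,LS20}]
A {\bf $\LWX$ 2-algebroid} $\cE$ over $M$ is given by vector bundles $E_{-1}=E$ and $E_{-2}=E^*$ in duality, bundle maps $\partial:E^*\to E$ and $\rho:E\to TM$, an $E^*$-valued 3-form $\Omega$ on $E$, and an operation $\diamond$ which is skew-symmetric on $\Gamma(E)$. For $x,y,z,w\in\Gamma(E)$ and $m,n\in\Gamma(E^*)$, one requires that
\begin{itemize}
\item[(i)] $(\Gamma(E^*),\Gamma(E),\partial,\diamond,\Omega)$ is a Leibniz 2-algebra;
\item[(ii)] $x\diamond m-m\diamond x=\cD\la m,x\ra$, where $\la\cD f,x\ra=\rho(x)f$;
\item[(iii)] $\la m,\partial n\ra=\la n,\partial m\ra$;
\item[(iv)] $\rho(x)\la m,y\ra=\la x\diamond m,y\ra+\la m,x\diamond y\ra$ and $\la m\diamond x,y\ra=-\la m\diamond y,x\ra$;
\item[(v)] $\omega(x,y,z,w):=\la\Omega(x,y,z),w\ra$ is totally skew-symmetric.
\end{itemize}
\end{defi}

We write $[x,y]=x\diamond y$. By (iv), this bracket satisfies the Leibniz rule with respect to $\rho$. So the Cartan formulas define an operator $\dM$ on $\Gamma(\wedge^\bullet E^*)$ and a Lie derivative $\cL_x$ on $\Gamma(E^*)$. By (ii) and (iv),
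\begin{equation}\label{eq:diamond}
x\diamond m=\cL_xm,\qquad m\diamond x=\cL_xm-\cD\la m,x\ra,\qquad \cL_{fx}m=f\cL_xm+\la m,x\ra\cD f.
\end{equation}
Thus $\cE$ is determined by the quadruple $(\partial,\rho,[\cdot,\cdot],\omega)$. Its maximal isotropic graded subbundles are the bundles $L^0\oplus L$, where $L\subset E$ is a subbundle and $L^0\subset E^*$ is its annihilator.

We identify a weak Dirac structure in the sense of \cite{LS20} with its image in $\cE$. The definition then reads as follows.

\begin{defi}\label{defi:weak}
A {\bf weak Dirac structure} of $\cE$ is a subbundle $L\subset E$ with a bundle map $F:\wedge^2L\to E^*$, such that $\partial L^0\subset L$ and the operations \eqref{eq:mor} make $L^0\oplus L$ a split Lie 2-algebroid with anchor $\rho|_L$. It is {\bf strict} if $F=0$. We call $(L,F)$ and $(L,F')$ {\bf equivalent} if $F'-F$ takes values in $L^0$.
\end{defi}

Equivalence is a change of splitting: by \eqref{eq:mor}, the identity together with $F'-F$ is an isomorphism between the two split Lie 2-algebroids.

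For skew-symmetric $F$, equation \eqref{eq:diamond} turns the last formula in \eqref{eq:mor} into
\begin{equation}\label{eq:l3}
l_3(x,y,z)=\Omega(x,y,z)+\cyc\big(\cL_xF(y,z)-F(l_2(x,y),z)\big)-\cD\la F(x,y),z\ra .
\end{equation}

\section{Twisting and the Maurer-Cartan curvature}\label{sec:tw}

The constructions in this section are the degree 3 case of those in \cite{Roy,Vor,IX,CS}. We include the proofs in order to fix the signs.

\subsection{Twisting by a 3-form}

For $K\in\Gamma(\wedge^3E^*)$, define $K^\flat:\wedge^2E\to E^*$ by $\la K^\flat(x,y),z\ra=K(x,y,z)$, and put
\begin{align}
[x,y]_K&=[x,y]-\partial K^\flat(x,y),\label{eq:brK}\\
\omega_K(x,y,z,w)&=(\omega-\dM K)(x,y,z,w)-\cyc\la K^\flat(z,w),\partial K^\flat(x,y)\ra.\label{eq:omK}
\end{align}
Since $\partial$ is symmetric, $\omega_K$ is a 4-form. Let $\Omega_K$ be the corresponding $E^*$-valued 3-form. The Lie derivative of the new bracket is
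\begin{equation}\label{eq:LK}
\cL^K_xm=\cL_xm-K^\flat(x,\partial m).
\end{equation}

\begin{lem}\label{lem:EK}
The quadruple $(\partial,\rho,[\cdot,\cdot]_K,\omega_K)$ defines a $\LWX$ 2-algebroid $\cE_K$, and
\begin{equation}\label{eq:OmK}
\Omega_K(x,y,z)=\Omega(x,y,z)-\cyc\big(\cL_xK^\flat(y,z)-K^\flat([x,y]_K,z)\big)+\cD K(x,y,z).
\end{equation}
\end{lem}
\begin{proof}
Pair the right-hand side of \eqref{eq:OmK} with $w$. The result is $\omega(x,y,z,w)$ plus
\[
\cyc\big(-\rho(x)K(y,z,w)+K(y,z,[x,w])+K([x,y],z,w)-K(\partial K^\flat(x,y),z,w)\big)+\rho(w)K(x,y,z),
\]
and this sum equals \eqref{eq:omK}. So the operations of $\cE_K$ are those given by \eqref{eq:mor} on all of $\Gamma(\cE)$ with $F=-K^\flat$. Axiom (i) follows from Lemma \ref{lem:transport}. The other axioms hold by construction.
\end{proof}

Consider $T^*[3]E[1]$. Its local coordinates are $q^i,\xi^a,\zeta_a,p_i$, of degrees $0,1,2,3$, where $\xi^a$ is a frame of $E^*$ and $\zeta_a$ is the dual frame of $E$. The Poisson bracket has degree $-3$, and $\{m,x\}=-\{x,m\}=\la m,x\ra$. In particular, $\{\{K,x\},y\}=-K^\flat(x,y)$.

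A function of degree 4 splits as $\Theta=\Theta_2+\Theta_1+\Theta_0$ according to its polynomial degree in $(\zeta,p)$. Then $\Theta_2$ is a symmetric form on $E^*$, $\Theta_1$ is a vector field of degree 1 on $E[1]$, and $\Theta_0$ is a 4-form. So there is a unique $\Theta$, the {\bf structure function} of $\cE$, with
\[
\{\Theta_2,m\}=-\partial m,\qquad \{\Theta_1,\cdot\}=\dM\ \text{ on }\Gamma(\wedge^\bullet E^*),\qquad\Theta_0=-\omega .
\]
Equivalently, $e\diamond e'=-\{\{\Theta_1,e\},e'\}$ and $\Omega(x,y,z)=-\{\{\{\Theta_0,x\},y\},z\}$ are the derived brackets used in \cite{LS19,LS20}.

\begin{lem}\label{lem:ThK}
The structure function of $\cE_K$ is $e^{\{\cdot,K\}}\Theta$.
\end{lem}
\begin{proof}
The three components of $e^{\{\cdot,K\}}\Theta$ are
\[
\Theta_2,\qquad\Theta_1+\{\Theta_2,K\},\qquad\Theta_0+\{\Theta_1,K\}+\tfrac12\{\{\Theta_2,K\},K\}.
\]
The function $\{\Theta_2,K\}$ does not contain $p$, so its anchor is zero. Since $\{\Theta_2,x\}=0$, its derived bracket is $-\{\Theta_2,\{\{K,x\},y\}\}=-\partial K^\flat(x,y)$. This gives \eqref{eq:brK}. Moreover, $\{\{\Theta_2,K\},K\}$ is the Cartan differential of $K$ for this bracket, which is $2\cyc\la K^\flat(z,w),\partial K^\flat(x,y)\ra$. Hence the last component is $-\omega_K$.
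\end{proof}

\subsection{The Maurer-Cartan curvature of a decomposition}

Fix a decomposition
\begin{equation}\label{eq:dec}
E=A_{-1}\oplus A_{-2}^*,\qquad E^*=A_{-1}^*\oplus A_{-2}.
\end{equation}
Then $\cA=A_{-2}\oplus A_{-1}$ and $\cA^*[3]=A_{-1}^*\oplus A_{-2}^*$ are transversal maximal isotropic subbundles. We make no assumption on how they behave under the operations.

A section $H\in\Gamma(A_{-1}\odot A_{-2})$ defines a map $H^\sharp:A_{-2}^*\to A_{-1}$ and its transpose $H^\natural:A_{-1}^*\to A_{-2}$. The {\bf graph} of $H$ is $L_H^0\oplus L_H$, where
\[
L_H=\{\alpha+H^\sharp\alpha\mid\alpha\in A_{-2}^*\},\qquad L_H^0=\{\beta-H^\natural\beta\mid\beta\in A_{-1}^*\}.
\]
Every maximal isotropic graded subbundle transversal to $\cA$ is the graph of a unique $H$. We have $E^*=A_{-2}\oplus L_H^0$, and we identify $A_{-2}$ with $L_H^*$ by restriction.

Let $P$ be the projection onto $\mathrm{Sym}(\cA[-3])$ which, in frames adapted to \eqref{eq:dec}, sets the momenta $p_i$ and the sections of $\cA^*[3]$ to zero.

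\begin{defi}
Let $H\in\Gamma(A_{-1}\odot A_{-2})$ and $K\in\Gamma(\wedge^3A_{-2})$. The {\bf Maurer-Cartan curvature} of $H+K$ is
\[
\MC(H+K)=-P\big(e^{\{\cdot,H+K\}}\Theta\big).
\]
Its components in $\odot^2A_{-1}$, $\wedge^2A_{-2}\odot A_{-1}$ and $\wedge^4A_{-2}$ are denoted by $\MC_1$, $\MC_2$ and $\MC_3$. We call $H+K$ a {\bf Maurer-Cartan element} if $\MC(H+K)=0$.
\end{defi}

Suppose that $\cE$ is the double of a split Lie 2-bialgebroid $(\cA,\cA^*[3])$ with structure functions $\mu$ and $\gamma$. In the notation of \cite{LS20}, $\Theta=\gamma+\mu^{(1,2,1)}+\mu^{(0,3,1)}$. The second entry of the tridegree is the polynomial degree in the variables killed by $P$. It equals 1 on $\gamma$, and bracketing with $\pi=H+K$ lowers it by one. Therefore
\[
\MC(\pi)=-\{\gamma,\pi\}-\tfrac12\{\{\mu^{(1,2,1)},\pi\},\pi\}-\tfrac16\{\{\{\mu^{(0,3,1)},\pi\},\pi\},\pi\}.
\]
By the definitions of $\delta_*$, $[\cdot,\cdot]_S$ and $[\cdot,\cdot,\cdot]_S$ in \cite{LS20}, this is the left-hand side of \eqref{eq:LS}.

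\begin{pro}\label{pro:MC}
Let $L=L_H$, and regard $K$ as a 3-form on $E$. Then
\begin{itemize}
\item[\rm(i)] $\MC_1(H+K)=0$ if and only if $\partial L^0\subset L$;
\item[\rm(ii)] $\MC_2(H+K)=0$ if and only if $\Gamma(L)$ is closed under $[\cdot,\cdot]_K$;
\item[\rm(iii)] $\MC_3(H+K)=\omega_K|_L$.
\end{itemize}
\end{pro}
\begin{proof}
Put $\Phi=e^{\{\cdot,H\}}$. This is a Poisson automorphism which fixes $C^\infty(M)$ and $\Gamma(\cA)$. It sends $\alpha+H^\sharp\alpha$ to $\alpha$, and $\beta-H^\natural\beta$ to $\beta$. Since $\{H,K\}=0$, we have $e^{\{\cdot,H+K\}}=\Phi\circ e^{\{\cdot,K\}}$. By Lemma \ref{lem:ThK}, $e^{\{\cdot,H+K\}}\Theta$ is the structure function of $\cE_K$ transported by a bundle automorphism which takes the graph of $H$ to $\cA^*[3]$.

The monomials which survive $P$ are those of type $\zeta\zeta$, $\zeta\xi\xi$ and $\xi\xi\xi\xi$ with all variables in $\cA$. Their coefficients are, up to a sign in the first two cases,
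\[
\la m,\partial n\ra,\qquad\la m,[x,y]_K\ra,\qquad-\omega_K(x,y,z,w),
\]
where $m,n\in\Gamma(L^0)$ and $x,y,z,w\in\Gamma(L)$. The three assertions follow.
\end{proof}

\begin{rmk}
The decomposition \eqref{eq:dec} need not be that of a double, even when both summands are strict Dirac structures. Take $M$ to be a point, $E=\R^2\oplus\R^2$, $\partial=0$, $[\cdot,\cdot]=0$, and let $\omega$ be a volume form. Both summands are strict Dirac structures with zero operations, but $\Omega\ne0$. So a Manin triple in the sense of \cite[Section 5]{LS20} is not determined by its two halves. The results of the next section cover all such triples.
\end{rmk}

\section{Weak Dirac structures and Maurer-Cartan elements}\label{sec:main}

\subsection{The classification}

Fix $H$ and put $L=L_H$. Every bundle map $F:\wedge^2L\to E^*$ can be written in a unique way as
\begin{equation}\label{eq:F}
F=-K^\flat-N^\flat-\phi .
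\end{equation}
Here $\phi$ takes values in $L^0$, $K\in\Gamma(\wedge^3A_{-2})$, and $N\in\Gamma(\wedge^2L^*\otimes L^*)$ satisfies $\cyc N(x,y,z)=0$. The map $N^\flat:\wedge^2L\to A_{-2}$ is defined by $\la N^\flat(x,y),z\ra=N(x,y,z)$. We call $N$ the {\bf defect} of $F$.

When $\partial L^0\subset L$, a tensor on $L$ is called {\bf basic} if it vanishes as soon as one of its arguments lies in $\partial L^0$. If $N$ is basic, then $\partial N^\flat(x,y)\in L$, because $\la m,\partial N^\flat(x,y)\ra=N(x,y,\partial m)=0$ for $m\in L^0$. If in addition $\Gamma(L)$ is closed under $[\cdot,\cdot]_K$, we can define, for $x,y,z,w\in\Gamma(L)$,
\begin{align}
(\dM_KN)(x,y,z,w)&=-\cyc\big(N([x,y]_K,z,w)+N(y,z,[x,w]_K)\big),\label{eq:dN}\\
q(N)(x,y,z,w)&=\cyc N(\partial N^\flat(x,y),z,w).\label{eq:qN}
\end{align}

The following theorem is our main result.

\begin{thm}\label{thm:main}
Let $\cE$ be any $\LWX$ 2-algebroid with a decomposition \eqref{eq:dec}, and let $F$ be given by \eqref{eq:F}. Then $(L_H,F)$ is a weak Dirac structure if and only if the following conditions hold:
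\begin{itemize}
\item[\rm(a)] $\MC_1(H+K)=0$, $\MC_2(H+K)=0$, and $N$ is basic;
\item[\rm(b)] $N$ vanishes at every point of $M$ at which $\rho\ne0$;
\item[\rm(c)] $\MC_3(H+K)=\dM_KN+q(N)$.
\end{itemize}
Thus equivalence classes of weak Dirac structures transversal to $\cA$ are in one-to-one correspondence with the triples $(H,K,N)$ satisfying {\rm(a)--(c)}.
\end{thm}

Every subbundle of $E$ has a complement, so the theorem describes all weak Dirac structures of $\cE$.

\begin{proof}
By Proposition \ref{pro:MC} (i), both sides of the equivalence contain the condition $\partial L^0\subset L$, so we assume it. Put $G=N^\flat+\phi$. Then $F=-K^\flat-G$, and $\la G(x,y),z\ra=N(x,y,z)$ on $L$. Throughout, $x,y,z,w\in\Gamma(L)$ and $m\in\Gamma(L^0)$.

{\bf Step 1: the binary operations.} Since $\la m,x\ra=0$, equations \eqref{eq:mor}, \eqref{eq:diamond} and \eqref{eq:LK} give
\[
l_2(x,y)=[x,y]_K-\partial G(x,y),\qquad l_2(x,m)=l_2(m,x)=\cL^K_xm-G(x,\partial m).
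\]
These have the symmetry required in a Lie 2-algebra. With $u=\partial m$, we have
\[
\la m,l_2(x,y)\ra=\la m,[x,y]_K\ra-N(x,y,u),\qquad\la l_2(x,m),y\ra=-\la m,[x,y]_K\ra-N(x,u,y).
\]
So $l_2$ preserves $\Gamma(L^0\oplus L)$ if and only if, for all $x,y,m$,
\begin{equation}\label{eq:step1}
\la m,[x,y]_K\ra=N(x,y,u)=N(u,x,y).
\end{equation}
Suppose that \eqref{eq:step1} holds. Exchanging $x$ and $y$ gives $N(x,y,u)=N(y,u,x)$ as well. The cyclic sum of $N$ is zero, so these three values of $N$ vanish. Hence $N$ is basic and $[x,y]_K\in\Gamma(L)$. Conversely, these two properties imply \eqref{eq:step1}. By Proposition \ref{pro:MC} (ii), $l_2$ preserves $\Gamma(L^0\oplus L)$ if and only if (a) holds. We assume (a) from now on.

{\bf Step 2: skew-symmetry of $l_3$.} Substitute $F=-K^\flat-G$ in \eqref{eq:l3}. We have
\[
K^\flat(l_2(x,y),z)=K^\flat([x,y]_K,z)+K^\flat(z,\partial G(x,y)).
\]
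Together with \eqref{eq:LK} and \eqref{eq:OmK}, this gives
\begin{equation}\label{eq:l3K}
l_3(x,y,z)=\Omega_K(x,y,z)-\cyc\big(\cL^K_xG(y,z)-G(l_2(x,y),z)\big)+\cD\big(N(x,y,z)\big).
\end{equation}
The right-hand side without its last term is totally skew-symmetric. The last term has zero cyclic sum. Hence $l_3$ is totally skew-symmetric if and only if
\begin{equation}\label{eq:DN}
\cD\big(N(x,y,z)\big)=0\qquad\text{for all }x,y,z\in\Gamma(L).
\end{equation}
Replacing $z$ by $fz$ in \eqref{eq:DN} gives $N(x,y,z)\,\cD f=0$ for all $f\in C^\infty(M)$. At a point where $\rho\neq0$, some $\cD f$ is nonzero, so (b) follows. Conversely, assume (b). The function $N(x,y,z)$ vanishes on the open set $\{\rho\ne0\}$, and $\cD$ of any function vanishes outside this set. So \eqref{eq:DN} holds. We assume (b) from now on.

{\bf Step 3: the values of $l_3$.} Pair \eqref{eq:l3K} with $w$. By \eqref{eq:DN}, all derivatives of $N$ along the anchor vanish, and we obtain
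\[
\la l_3(x,y,z),w\ra=\omega_K(x,y,z,w)+\cyc\big(N(y,z,[x,w]_K)+N(l_2(x,y),z,w)\big).
\]
Now $l_2(x,y)=[x,y]_K-\partial N^\flat(x,y)-\partial\phi(x,y)$. The last term lies in $\partial L^0$ and does not contribute, since $N$ is basic. Therefore
\[
\la l_3(x,y,z),w\ra=\big(\omega_K-\dM_KN-q(N)\big)(x,y,z,w).
\]
By Proposition \ref{pro:MC} (iii), $l_3$ takes values in $\Gamma(L^0)$ if and only if (c) holds. Steps 1--3 show that (a)--(c) are necessary.

{\bf Step 4: sufficiency.} Assume (a)--(c). By Steps 1--3 and Lemma \ref{lem:transport}, $\Gamma(L^0\oplus L)$ is a Lie 2-algebra. The Leibniz rule for $l_2$ follows from that for $[\cdot,\cdot]$ and $\cL_x$. By \eqref{eq:diamond} and $\la m,x\ra=0$, the expression $l_2(x,m)$ is $C^\infty(M)$-linear in $x$. Finally, by \eqref{eq:diamond} and \eqref{eq:l3},
\begin{align*}
l_3(x,y,fz)-fl_3(x,y,z)={}&(\rho(x)f)F(y,z)+(\rho(y)f)F(z,x)+\la F(x,y),z\ra\cD f\\
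&-(\rho(y)f)F(z,x)+(\rho(x)f)F(z,y)-\la F(x,y),z\ra\cD f=0 .
\end{align*}
Being totally skew-symmetric, $l_3$ is $C^\infty(M)$-linear in all its arguments. So $L^0\oplus L$ is a split Lie 2-algebroid with anchor $\rho|_L$.

Conditions (a)--(c) do not involve $\phi$, which gives the last assertion.
\end{proof}

Taking $N=0$ yields the theorem of Liu and Sheng, as an equivalence and without the bialgebroid hypothesis.

\begin{cor}\label{cor:LS}
The pair $(L_H,-K^\flat)$ is a weak Dirac structure of $\cE$ if and only if $H+K$ is a Maurer-Cartan element.
\end{cor}

\subsection{The converse of the theorem of Liu and Sheng}

\begin{lem}\label{lem:basic}
If $\MC_1(H+K)=0$ and $\MC_2(H+K)=0$, then $\omega_K|_{L_H}$ is basic.
\end{lem}
\begin{proof}
Let $x,y,z\in\Gamma(L_H)$ and $m\in\Gamma(L_H^0)$. By \eqref{eq:L2} for $\cE_K$, the section $\partial\Omega_K(x,y,z)$ is the Jacobiator of $[\cdot,\cdot]_K$, so it lies in $\Gamma(L_H)$. Hence $\omega_K(x,y,z,\partial m)=\la m,\partial\Omega_K(x,y,z)\ra=0$.
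\end{proof}

\begin{thm}\label{thm:conv}
Let $\cE$ be a $\LWX$ 2-algebroid with a decomposition \eqref{eq:dec}.
\begin{itemize}
\item[\rm(i)] Suppose that $\rho\neq0$ on a dense subset of $M$. Then $H+K\mapsto(L_H,-K^\flat)$ is a bijection from the set of Maurer-Cartan elements to the set of equivalence classes of weak Dirac structures transversal to $\cA$.
\item[\rm(ii)] Let $(L,F)$ be a weak Dirac structure with $L=L_H$, and let $K$ be given by \eqref{eq:F}. Suppose that at each point $p$ of a dense subset of $M$, either $\rho_p\ne0$ or $\dim L_p/\partial L^0_p\le3$. Then $H+K$ is a Maurer-Cartan element. In particular, this holds whenever $A_{-2}$ has rank at most $3$.
\end{itemize}
\end{thm}
\begin{proof}
(i) By Theorem \ref{thm:main} (b) and continuity, the defect of every weak Dirac structure is zero. The remaining conditions say that $\MC(H+K)=0$.

(ii) By Theorem \ref{thm:main} (a), we only have to show that $\MC_3(H+K)=\omega_K|_L$ vanishes. If $\rho_p\ne0$, then $N=0$ near $p$, and $\MC_3(H+K)$ vanishes at $p$ by (c). If $\dim L_p/\partial L_p^0\le3$, then it vanishes at $p$ by Lemma \ref{lem:basic}. So it vanishes on a dense set, hence everywhere.
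\end{proof}

\begin{cor}\label{cor:bi}
Let $(\cA,\cA^*[3])$ be a split Lie 2-bialgebroid. Suppose that, at each point of a dense subset of $M$, one of the two anchors is nonzero or the kernel of $l_1:A_{-2}\to A_{-1}$ has dimension at most $3$. Then the graph of $H$ carries a weak Dirac structure of the double if and only if \eqref{eq:LS} holds for some $K$.
\end{cor}
\begin{proof}
In the double, $\rho$ is the sum of the two anchors and $\partial=l_1+l_1^*$. If $\partial L_H^0\subset L_H$, then the projection of $L_H$ onto $A_{-2}^*$ identifies $L_H/\partial L_H^0$ pointwise with $A_{-2}^*/\mathrm{im}\,l_1^*=(\ker l_1)^*$. Now apply Theorem \ref{thm:conv} (ii) and Corollary \ref{cor:LS}.
\end{proof}

\begin{rmk}
When $\{\Theta,\Theta\}=0$, as for a double, Maurer-Cartan elements describe the Lagrangian $Q$-submanifolds of $T^*[3]E[1]$ with body $M$ which are transversal to $\cA$; see \cite{Cue,CS}. Under its hypothesis, Theorem \ref{thm:conv} (i) therefore says that every weak Dirac structure is Lagrangian. The deformation theory of \cite{CS} then applies to all of them.
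\end{rmk}

\begin{ex}
Let $\dim M>0$, and let $\omega$ be a closed 4-form on $M$. Then $E=TM$, with $\partial=0$, $\rho=\mathrm{id}$ and the bracket of vector fields, is a $\LWX$ 2-algebroid \cite{LS19}. By Theorem \ref{thm:conv} (i) and Proposition \ref{pro:MC}, its weak Dirac structures are classified up to equivalence by the pairs consisting of a foliation $L$ and a leafwise 3-form $K$ with $\dM K=\omega|_L$.
\end{ex}

\section{The obstruction class and counterexamples}\label{sec:obs}

\subsection{Split Lie 2-bialgebroids with zero anchor}

Let $\g$ be a Lie algebra over a commutative $\R$-algebra $R$, and put $\g^*=\mathrm{Hom}_R(\g,R)$. We denote by $C^\bullet(\g)$ and $C^\bullet(\g,\g^*)$ the complexes of $R$-multilinear Chevalley-Eilenberg cochains with trivial and with coadjoint coefficients. There is an injective chain map
\[
\jmath:C^{k+1}(\g)\to C^k(\g,\g^*),\qquad\la(\jmath\psi)(x_1,\dots,x_k),w\ra=\psi(x_1,\dots,x_k,w).
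\]
If $T\in C^2(\g,\g^*)$ is written as a trilinear form, its differential is
\begin{equation}\label{eq:CE}
(\dM T)(x,y,z,w)=-\cyc\big(T([x,y],z,w)+T(y,z,[x,w])\big),
\end{equation}
which is formula \eqref{eq:dN}.

In this subsection, we assume that $\rho=0$ and $\partial A_{-2}\subset A_{-1}$. This includes the double of any split Lie 2-bialgebroid with zero anchors, and in particular of any Lie 2-bialgebra. We fix $H$, put $L=L_H$, and assume that
\begin{equation}\label{eq:K0}
\MC_1(H+K_0)=0,\qquad\MC_2(H+K_0)=0\qquad\text{for some }K_0 .
\end{equation}
If \eqref{eq:K0} fails, then $H$ does not extend to a Maurer-Cartan element, and by Theorem \ref{thm:main} its graph carries no weak Dirac structure.

\begin{thm}\label{thm:obs}
The bracket $[\cdot,\cdot]_{K_0}$ makes $\g=\Gamma(L)/\partial\Gamma(L^0)$ a Lie algebra over $C^\infty(M)$, and $\MC_3(H+K_0)$ defines a class $o(H)\in H^4(\g)$. Neither depends on $K_0$. Moreover,
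\begin{itemize}
\item[\rm(i)] there is a Maurer-Cartan element $H+K$ if and only if $o(H)=0$ in $H^4(\g)$;
\item[\rm(ii)] the graph of $H$ carries a weak Dirac structure if and only if $\jmath\,o(H)=0$ in $H^3(\g,\g^*)$.
\end{itemize}
\end{thm}
\begin{proof}
Since $\partial A_{-2}\subset A_{-1}$ and $A_{-1}\cap L=0$, we have
\begin{equation}\label{eq:zero}
n\in A_{-2},\quad\partial n\in L\quad\Longrightarrow\quad\partial n=0 .
\end{equation}
Let $x,y,z\in\Gamma(L)$ and $m\in\Gamma(L^0)$. As $\Gamma(L)$ is closed under $[\cdot,\cdot]_{K_0}$, the section $\cL_x^{K_0}m$ lies in $\Gamma(L^0)$. By \eqref{eq:L1}, $[x,\partial m]_{K_0}=\partial\cL_x^{K_0}m$, so $\partial\Gamma(L^0)$ is an ideal. The Jacobiator $\partial\Omega_{K_0}(x,y,z)$ lies in $\Gamma(L)$. Decomposing $\Omega_{K_0}(x,y,z)$ along $L^0\oplus A_{-2}$ and using \eqref{eq:zero}, we see that the Jacobiator lies in $\partial\Gamma(L^0)$. So $\g$ is a Lie algebra, and its cochains are the basic tensors on $L$.

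Put $\psi=\omega_{K_0}|_L$. By Lemma \ref{lem:basic}, $\psi\in C^4(\g)$. Since $\rho=0$, identity \eqref{eq:L3} for $\cE_{K_0}$, restricted to $L$, reads $\dM\jmath\psi=0$. Hence $\dM\psi=0$.

Let $k\in\Gamma(\wedge^3A_{-2})$. By Proposition \ref{pro:MC} (ii), $\MC_2(H+K_0+k)=0$ if and only if $\partial k^\flat(x,y)\in\Gamma(L)$ for all $x,y\in\Gamma(L)$. This means that $k$ is basic. In that case $\partial k^\flat(x,y)=0$ by \eqref{eq:zero}, so the bracket on $\Gamma(L)$ is unchanged. By Lemma \ref{lem:ThK}, $\cE_{K_0+k}$ is the twist of $\cE_{K_0}$ by $k$. So \eqref{eq:omK} gives
\[
\MC_3(H+K_0+k)=\psi-\dM k .
\]
This proves (i) and the independence of $K_0$.

For a basic defect $N$, \eqref{eq:zero} gives $\partial N^\flat=0$, so $q(N)=0$. Condition (b) of Theorem \ref{thm:main} is empty. Hence weak Dirac structures on $L$ correspond, up to equivalence, to the pairs of basic tensors $(k,N)$ with $\jmath\psi=\dM(\jmath k+N)$. Every element of $C^2(\g,\g^*)$ has the form $\jmath k+N$, which proves (ii).
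\end{proof}

\begin{rmk}\label{rmk:graded}
Let $\theta$ be an $R$-linear derivation of $\g$. The cup product with the 1-cocycle $\theta$ is a map $H^3(\g,\g^*)\to H^4(\g)$, which sends $[\jmath\psi]$ to the class of $\sum_i\psi(x_1,\dots,\theta x_i,\dots,x_4)$. So every derivation annihilates the kernel of $\jmath$ on $H^4(\g)$. In particular, if $M$ is a point and $\g$ admits a positive grading, then conditions (i) and (ii) in Theorem \ref{thm:obs} are equivalent. The analogous vanishing result in degree 3 is due to Cornulier \cite{Cor}.
\end{rmk}

\subsection{Examples}

Both counterexamples use the following construction. Let $\fb$ be a vector bundle over $M$ with a smooth fibrewise Lie bracket, and let $U$ be a vector bundle with a smooth fibrewise action of $\fb$. Let $c\in\Gamma(\wedge^3\fb^*\otimes U^*)$ and $h\in\Gamma(\fb^*\otimes U)$ be cocycles, and put
\[
\la c\wedge h\ra(x_1,\dots,x_4)=\sum_{i=1}^4(-1)^i\la c(x_1,\dots,\widehat{x_i},\dots,x_4),h(x_i)\ra .
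\]

\begin{lem}\label{lem:model}
There is a split Lie 2-bialgebroid with zero anchors, with $A_{-1}=U$ and $A_{-2}=\fb^*$, for which the section $H$ with $H^\sharp=h$ satisfies \eqref{eq:K0}, $\g=\Gamma(\fb)$ and $o(H)=[\la c\wedge h\ra]$.
\end{lem}
\begin{proof}
Give $\cA$ the zero operations. On $\cA^*[3]=U^*\oplus\fb$, take the zero anchor and the zero differential. As binary operations take the bracket of $\fb$ and its action on $U^*$, and as ternary operation take $c$. This is a split Lie 2-algebroid. Since $\mu=0$, the pair is a split Lie 2-bialgebroid.

In the double, $\partial=0$, $\rho=0$, and $E$ is the semidirect product $\fb\ltimes U$. The only component of $\omega$ is $\omega(x,y,z,u)=\la c(x,y,z),u\ra$, where $x,y,z\in\fb$ and $u\in U$. Because $h$ is a cocycle, $L_H$ is a subalgebra isomorphic to $\fb$. So \eqref{eq:K0} holds with $K_0=0$, and $\omega|_{L_H}=\la c\wedge h\ra$.
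\end{proof}

The first example shows that the number 3 in Theorem \ref{thm:conv} and Corollary \ref{cor:bi} cannot be increased.

\begin{thm}\label{thm:rank4}
There is a split Lie 2-bialgebroid over $\R$, with $A_{-1}$ of rank $1$ and $A_{-2}$ of rank $4$, and a section $H$ whose graph carries a weak Dirac structure, such that \eqref{eq:LS} has no solution $K$.
\end{thm}
\begin{proof}
Let $e^0,\dots,e^3$ be a basis of $(\R^4)^*$. Write $e^{ij}=e^i\wedge e^j$, and so on, and put
\[
\vol=e^{0123},\qquad\eta_1=e^{01}+e^{23},\qquad\eta_2=e^{02}+e^{13},\qquad\eta_3=e^{03}-e^{12}.
\]
Define two brackets $[\cdot,\cdot]_\pm$ on $\R^4$ by their differentials:
\begin{align*}
&\dM_+e^0=\dM_+e^3=0,&&\dM_+e^1=-\eta_1,&&\dM_+e^2=-e^{02},\\
&\dM_-e^0=\dM_-e^1=0,&&\dM_-e^2=-\eta_2,&&\dM_-e^3=-\eta_3 .
\end{align*}
We have $\dM_+\eta_1=\dM_+e^{02}=0$ and $\dM_-\eta_2=\dM_-\eta_3=0$, so both are Lie brackets. For both of them,
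\begin{equation}\label{eq:d3}
\dM_\pm e^{123}=-2\,\vol,\qquad\dM_\pm e^{0ij}=0 .
\end{equation}

Consider the 2-cochain with coadjoint coefficients
\begin{align*}
T&=\eta_1\otimes e^1+e^{02}\otimes e^2+e^{03}\otimes e^3\\
&=\jmath e^{123}+e^{01}\otimes e^1+\eta_2\otimes e^2+\eta_3\otimes e^3 .
\end{align*}
If $\eta$ is a closed 2-form and $\alpha$ is a 1-form, then \eqref{eq:CE} gives
\[
\dM(\eta\otimes\alpha)(x,y,z,w)=\cyc\eta(y,z)\,\dM\alpha(x,w).
\]
This is zero if $\dM\alpha=0$, and it is $-\frac12\jmath(\eta\wedge\eta)$ if $\dM\alpha=-\eta$. Now $\eta_1\wedge\eta_1=2\,\vol$ and $\eta_2\wedge\eta_2=\eta_3\wedge\eta_3=-2\,\vol$. Using the first expression of $T$ for $\dM_+$ and the second for $\dM_-$, we get
\begin{equation}\label{eq:dT}
\dM_+T=-\jmath\vol,\qquad\dM_-T=(-2+0+1+1)\,\jmath\vol=0 .
\end{equation}

Let $\epsilon(t)=e^{-1/t^2}$, with $\epsilon(0)=0$. Let $\epsilon_+$ be equal to $\epsilon$ for $t>0$ and to $0$ for $t\le0$. Let $\fb$ be the trivial bundle over $\R$ with fibre $\R^4$, with the bracket $\epsilon(t)[\cdot,\cdot]_+$ for $t\ge0$ and $\epsilon(t)[\cdot,\cdot]_-$ for $t\le0$. This bracket is smooth in $t$. Let $U$ be the trivial line bundle, with $\fb$ acting on $U^*$ by the character $2\epsilon e^0$. Then $c=\epsilon_+e^{123}$ is a cocycle by \eqref{eq:d3}, and $h=-e^0$ is a cocycle. We have $\la c\wedge h\ra=\epsilon_+\vol$.

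Apply Lemma \ref{lem:model}. By \eqref{eq:dT}, $\jmath(\epsilon_+\vol)=\dM(-T)$. So the graph of $H$ carries a weak Dirac structure by Theorem \ref{thm:obs} (ii). Suppose that $\epsilon_+\vol=\dM K$, and let $K_{123}$ be the coefficient of $e^{123}$ in $K$. By \eqref{eq:d3}, $\epsilon_+=-2\epsilon K_{123}$. So $K_{123}=-\frac12$ for $t>0$ and $K_{123}=0$ for $t<0$, which contradicts continuity. Hence $o(H)\neq0$, and Theorem \ref{thm:obs} (i) finishes the proof.
\end{proof}

In this example, \eqref{eq:LS} can be solved over each point separately. To show that the converse can also fail for purely algebraic reasons, we need the following proposition. Its proof is given in the Appendix.

\begin{pro}\label{pro:nil}
Let $\fm$ be the maximal ideal of the local algebra
\[
B=\R[X,Y]\big/\big((X^4+X^2Y^2+Y^5)+(X,Y)^7\big).
\]
Let $\fn$ be the nilpotent real Lie algebra of $4\times4$ matrices with entries in $\fm$. Then the map $\jmath:H^4(\fn)\to H^3(\fn,\fn^*)$ is not injective.
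\end{pro}

\begin{thm}\label{thm:point}
There is a finite-dimensional Lie 2-bialgebra, that is, a split Lie 2-bialgebroid over a point, and an element $H$ whose graph carries a weak Dirac structure, such that \eqref{eq:LS} has no solution $K$.
\end{thm}
\begin{proof}
Let $\psi$ be a 4-cocycle representing a nonzero class in the kernel given by Proposition \ref{pro:nil}. By Lemma \ref{lem:model} and Theorem \ref{thm:obs}, it suffices to find a finite-dimensional $\fn$-module $U$ and cocycles $c,h$ with $[\la c\wedge h\ra]=[\psi]$. This is an instance of the effaceability of cohomology classes \cite{Hoc}, and we give the argument.

The group $1+\fn$ is an affine space. Its left-invariant vector fields $g\mapsto gx$ are affine. So the space $\cP_k$ of polynomial functions of degree at most $k$ is a finite-dimensional $\fn$-module. Since $g^{-1}$ is a polynomial in $g$, the left-invariant frame and coframe are both polynomial. Hence $C^\bullet(\fn,\bigcup_k\cP_k)$ is the polynomial de Rham complex, which is exact in positive degrees. So $\psi=\dM\beta$ for some $k$ and some $\beta\in C^3(\fn,\cP_k)$.

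Let $U^*=\cP_k/\R$, and let $c$ be the image of $\beta$ in $C^3(\fn,U^*)$. It is a cocycle because $\dM\beta$ has constant coefficients. Let $\mathrm{ev}\in\cP_k^*$ be the evaluation at $1$, and put $h(x)=x\cdot\mathrm{ev}$, so that $\la h(x),p\ra=-(xp)(1)$. Then $h$ is a 1-cocycle. It takes values in $U\subset\cP_k^*$, since each $h(x)$ vanishes on constants. Evaluating $\psi=\dM\beta$ at $1$ gives
\[
\psi=\dM(\mathrm{ev}\circ\beta)+\la c\wedge h\ra,
\]
as required.
\end{proof}

\section*{Appendix}

{\bf Proof of Proposition \ref{pro:nil}.} The argument combines three classical ideas. These are the failure of the Poincar\'e lemma for singularities which are not quasi-homogeneous \cite{Rei}, Connes' periodicity operator \cite{Con}, and the comparison of cyclic homology with the homology of matrix Lie algebras \cite{LQ}. The only result we quote is the standard identity \eqref{eq:anti} below. We write $d$ for the differential of the K\"ahler forms $\Omega^\bullet_B$, and $\dM_\fn$ for the Chevalley-Eilenberg differentials.

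\medskip
{\bf Step 1:} {\it There are a linear map $\tau:\Omega_B^1\to\R$ with $\tau(dB)=0$ and a form $\alpha\in\Omega^1_B$ with $d\alpha=0$ and $\tau(\alpha)\ne0$.}

Put $f=X^4+X^2Y^2+Y^5$ and $I=(f)+(X,Y)^7$. Define a linear functional $\lambda$ on $\R[X,Y]$ by
\[
\lambda(X^4)=15,\qquad\lambda(X^2Y^2)=-29,\qquad\lambda(Y^5)=12,
\]
and by zero on all other monomials. Then $\lambda(f)=-2$. We claim that $\lambda(\partial_XI)=\lambda(\partial_YI)=0$.

The derivatives of elements of $(X,Y)^7$ lie in $(X,Y)^6$, where $\lambda$ vanishes. The exponents occurring in $\partial_X(X^iY^jf)$ are those of $f$ shifted by $(i-1,j)$. For $\partial_Y(X^iY^jf)$, the shift is $(i,j-1)$. Both entries of such a shift are at least $-1$. On the other hand, the difference of any two distinct exponents among $(4,0),(2,2),(0,5)$ has an entry at most $-2$. So only the zero shift can contribute, and for it we have
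\begin{align*}
\lambda(\partial_X(Xf))&=5\cdot15-3\cdot29+12=0,\\
\lambda(\partial_Y(Yf))&=15-3\cdot29+6\cdot12=0 .
\end{align*}
This proves the claim.

Define $\tau(a\,dX+b\,dY)=\lambda(\partial_Xb-\partial_Ya)$ on polynomial 1-forms. It vanishes on exact forms, and by the claim it vanishes on $I\,dX+I\,dY$. So it descends to $\Omega^1_B$. Choose a polynomial $g$ with $\partial_Xg=f$, and put $\alpha=g\,dY$. Then $d\alpha=f\,dX\wedge dY=0$ in $\Omega_B^2$, while $\tau(\alpha)=\lambda(f)=-2$.

\medskip
{\bf Step 2:} {\it Construction of a 4-cocycle $\psi$ on $\fn$ such that $\jmath\psi$ is a coboundary.}

For a multilinear form $\chi(a_0,\dots,a_n)$ on an associative algebra, the Hochschild coboundary is
\[
\hb\chi(a_0,\dots,a_{n+1})=\sum_{i=0}^n(-1)^i\chi(a_0,\dots,a_ia_{i+1},\dots,a_{n+1})+(-1)^{n+1}\chi(a_{n+1}a_0,a_1,\dots,a_n).
\]
On $\fm$, put $\chi_0(a_0,a_1,a_2)=\tau(a_0a_1\,da_2-a_0a_2\,da_1)$. The two terms contribute $\tau(a_0a_1a_2\,da_3)$ and $\tau(a_0a_2a_3\,da_1)$ to $\hb\chi_0$. So
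\[
u(a_0,a_1,a_2,a_3):=\hb\chi_0(a_0,a_1,a_2,a_3)=\tau\big(a_0a_2\,d(a_1a_3)\big).
\]
Since $\tau$ vanishes on exact forms, $u(a_1,a_2,a_3,a_0)=-u(a_0,a_1,a_2,a_3)$.

Extend a multilinear form $\chi$ on $\fm$ to the associative algebra $\fn$ by
\[
\tilde\chi(Z_0a_0,\dots,Z_na_n)=\mathrm{tr}(Z_0\cdots Z_n)\,\chi(a_0,\dots,a_n),
\]
where the $Z_i$ are real $4\times4$ matrices. This extension commutes with $\hb$. Define $\varepsilon\tilde\chi\in C^n(\fn,\fn^*)$ by
\[
\la\varepsilon\tilde\chi(x_1,\dots,x_n),x_0\ra=\sum_{\sigma\in S_n}\mathrm{sgn}(\sigma)\,\tilde\chi(x_0,x_{\sigma(1)},\dots,x_{\sigma(n)}).
\]
Antisymmetrization is a chain map from the Hochschild complex to the Chevalley-Eilenberg complex (the dual of \cite[Proposition 1.3.5]{Lod}):
\begin{equation}\label{eq:anti}
\dM_\fn\circ\varepsilon=\varepsilon\circ\hb .
\end{equation}
Put $\psi(x_0,x_1,x_2,x_3)=\la\varepsilon\tilde u(x_1,x_2,x_3),x_0\ra$. The form $\tilde u$ changes sign under a cyclic shift of its arguments, so $\psi$ is totally skew-symmetric. By \eqref{eq:anti},
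\[
\jmath\psi=-\varepsilon\tilde u=-\dM_\fn(\varepsilon\tilde\chi_0).
\]
As $\jmath$ is an injective chain map, $\psi$ is a cocycle. It remains to show that $\psi$ is not a coboundary.

\medskip
{\bf Step 3:} {\it If $\psi$ is a coboundary, there is a trilinear form $\kappa$ on $\fm$, invariant under cyclic permutations, with $\hb(\chi_0+\kappa)=0$.}

Suppose that $\psi=\dM_\fn k$. The form $\psi$ is invariant under conjugation by permutation matrices. After averaging over $S_4$, we may assume that $k$ is invariant too. Let $E_{ij}$ be the matrix units, and put
\[
\kappa(a_0,a_1,a_2)=k(E_{12}a_0,E_{23}a_1,E_{31}a_2).
\]
By invariance, $k(E_{ij}a_0,E_{jl}a_1,E_{li}a_2)=\kappa(a_0,a_1,a_2)$ for all distinct $i,j,l$. In particular, $\kappa$ is invariant under cyclic permutations.

Evaluate $\psi=\dM_\fn k$ on $x_0=E_{12}a_0$, $x_1=E_{23}a_1$, $x_2=E_{34}a_2$, $x_3=E_{41}a_3$. On the left, only the identity permutation gives a nonzero trace, and we get $u(a_0,a_1,a_2,a_3)$. On the right, $[x_0,x_2]=[x_1,x_3]=0$, and we get
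\begin{align*}
&-k(E_{13}a_0a_1,x_2,x_3)-k(E_{24}a_1a_2,x_0,x_3)-k(E_{31}a_2a_3,x_0,x_1)+k(E_{42}a_3a_0,x_1,x_2)\\
&\qquad=-\kappa(a_0a_1,a_2,a_3)+\kappa(a_0,a_1a_2,a_3)-\kappa(a_0,a_1,a_2a_3)+\kappa(a_3a_0,a_1,a_2).
\end{align*}
Hence $\hb\chi_0=u=-\hb\kappa$.

\medskip
{\bf Step 4:} {\it No such $\kappa$ exists.}

Put $\chi=\chi_0+\kappa$. Define a trilinear form $\nu$ on $B=\R\oplus\fm$ as follows. For $a_0,a_1,a_2\in\fm$, let
\[
\nu(a_0,a_1,a_2)=\chi(a_0,a_1,a_2)-\chi(a_0,a_2,a_1),\qquad\nu(1,a_1,a_2)=6\,\tau(a_1\,da_2),
\]
and let $\nu$ vanish when its second or third argument is $1$. Then $\nu$ is skew-symmetric in its last two arguments. We claim that
\begin{equation}\label{eq:der}
\nu(a_0,a_1a_2,a_3)=\nu(a_0a_1,a_2,a_3)+\nu(a_0a_2,a_1,a_3)\qquad\text{for all }a_0,\dots,a_3\in B.
\end{equation}
This is clear if one of $a_1,a_2,a_3$ is $1$, so let $a_1,a_2,a_3\in\fm$. If $a_0\in\fm$, then the right-hand side of \eqref{eq:der} minus the left-hand side equals
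\[
\hb\chi(a_0,a_1,a_2,a_3)-\hb\chi(a_0,a_1,a_3,a_2)+\hb\chi(a_0,a_3,a_1,a_2)=0 .
\]
If $a_0=1$, the terms containing $\kappa$ on the right-hand side cancel by cyclic invariance. What remains is
\[
2\chi_0(a_1,a_2,a_3)+2\chi_0(a_2,a_1,a_3)=2\,\tau\big(2a_1a_2\,da_3-a_3\,d(a_1a_2)\big)=6\,\tau(a_1a_2\,da_3),
\]
which is the left-hand side. This proves \eqref{eq:der}.

By \eqref{eq:der}, the rule $a_0\,da_1\wedge da_2\mapsto\nu(a_0,a_1,a_2)$ defines a linear functional $\bar\nu$ on $\Omega_B^2$. By construction, $\bar\nu\circ d=6\tau$ on $\Omega^1_B$. For the form $\alpha$ of Step 1, this gives $0=\bar\nu(d\alpha)=6\tau(\alpha)=-12$, a contradiction. Therefore $[\psi]\ne0$ in $H^4(\fn)$, while $[\jmath\psi]=0$ in $H^3(\fn,\fn^*)$. \qed

\end{document}
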